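\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}_N}
\newcommand{\G}{\mathcal{G}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathrm{Ball}}
\newcommand{\mreg}{m_{\mathrm{reg}}}

\title[Sharp rates for finding Pure Nash Equilibria]{Sharp rates for finding Pure Nash Equilibria in large random games}
\author{Claude}
\date{Autonomous unpublished manuscript}

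\begin{document}

\begin{abstract}
We study games with $N$ players, $k\ge2$ actions per player, and i.i.d.\ payoffs whose law has atoms. For $k=2$, Collevecchio, Nguyen and Zhong proved that a class of nearest-neighbour Markov chains, including Best Response Dynamics (BRD), reaches a Pure Nash Equilibrium (PNE) before any trap with high probability. We determine the rate, for every fixed $k$. Let $p$ be the probability that a given action is a best response. The probability of meeting a trap first is $p^{3N+o(N)}$ for every process that uses only the payoffs it has seen and gives probability at least $e^{-o(N)}$ to each best-response move. The process may have memory and may jump. For BRD, the failure probability is asymptotic to an explicit constant times $N^2p^{3N}$. The number of steps BRD needs to find a PNE is asymptotically geometric with parameter $p^{N-1}$, both on average and in a typical fixed game.
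\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A simple way to look for a Pure Nash Equilibrium (PNE) is to let dissatisfied players, picked one at a time and at random, switch to a best response. This is Best Response Dynamics (BRD). It ends either at a PNE or in a \emph{trap}, a set of profiles in which it cycles forever.

Suppose that each of $N$ players has two actions, and that the payoffs are i.i.d.\ with tie probability $\alpha\in(0,1)$. Amiet, Collevecchio, Scarsini and Zhong \cite{ACSZ} showed that there are about $(1+\alpha)^N$ PNEs. They also showed that, for $\alpha<2^{3/4}-1$, there are typically no traps, so that BRD succeeds. Collevecchio, Nguyen and Zhong \cite[Theorem 1.3]{CNZ} treated all $\alpha\in(0,1)$ and a class of nearest-neighbour Markov chains. They proved that the probability of hitting a trap before a PNE is summable in $N$. Their argument bounds it by $e^{-cN}$ with an unspecified $c>0$. This paper answers three questions that their theorem leaves open.

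\smallskip
$\bullet$ \emph{How likely is failure?} For every process considered in \cite{CNZ}, the probability is $\big(\frac{1+\alpha}2\big)^{3N}$ up to polynomial factors. For BRD it is
\[
(1+o(1))\Big(\frac{1-\alpha}2\Big)^{4}N^2\Big(\frac{1+\alpha}2\Big)^{3N-8}.
\]

$\bullet$ \emph{How long does the search take?} The number of steps of BRD, divided by $\big(\frac2{1+\alpha}\big)^{N-1}$, converges in law to a standard exponential variable.

\smallskip
$\bullet$ \emph{Which hypotheses are needed?} The restrictions to two actions, to Markov chains and to nearest-neighbour moves can all be dropped. Best-response moves may even have exponentially small probability.

\subsection{Further background}
For atomless payoffs the number of PNEs is asymptotically Poisson with mean one; see \cite{RS} and the references there. In that setting, Heinrich et al.\ \cite{Hetal} studied the effect of the order of play. Johnston, Savery, Scott and Tarbush \cite{JSST,JSST2} proved that, in almost all many-player games that have a PNE, every non-equilibrium profile is joined to every PNE by a best-response path. Their theorems allow many actions, but they exclude ties and do not address convergence times. Two-player games with many actions behave differently; see \cite{ACH,MQS,KLZ}.

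For many players and tied payoffs, the strongest earlier result known to us is that of \cite{CNZ}. Its authors mention the hitting time of a PNE as work in progress, and we know of no published result on it. For the simple random walk on the hypercube, exponential laws for the hitting times of sparse sets are well known; see \cite{BG}. BRD differs in that it is not reversible, and its transition probabilities depend on the same environment as its target.

\subsection{Basic concepts from Game Theory}
Fix $k\ge2$. The set of strategy profiles is $\V=\{0,\dots,k-1\}^N$, and player $i$ has a payoff function $g_i\colon\V\to\mathbb R$. We write $d$ for the Hamming distance, $\ball_r(v)$ for the closed ball, and $\zero=(0,\dots,0)$. Each profile, or \emph{vertex}, has $D:=(k-1)N$ neighbours.

A \emph{line in direction $i$} is a set $\ell$ of $k$ profiles that agree outside coordinate $i$. The \emph{payoffs on $\ell$} are the numbers $(g_i(v))_{v\in\ell}$, and $W_\ell\subseteq\ell$ is the set where they are largest. We draw an \emph{arrow} $x\to y$ if $x$ and $y$ lie on a line $\ell$ with $x\notin W_\ell$ and $y\in W_\ell$. For $k=2$ this gives the partially oriented hypercube of \cite{ACSZ,CNZ}.

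\begin{definition}
A \emph{PNE} is a vertex that no arrow leaves. A \emph{trap} is a strongly connected set of at least two vertices that no arrow leaves. A set is \emph{absorbing} if it is a trap or consists of a single PNE.
\end{definition}

Distinct absorbing sets are disjoint, and from every vertex some directed path leads to one of them.

Let $\deg(x)$ be the number of lines $\ell\ni x$ with $x\notin W_\ell$. \emph{BRD} is the Markov chain that stays at $x$ if $\deg(x)=0$, and otherwise picks one of these lines uniformly and moves to a uniform element of $W_\ell$. Thus it moves from $x$ to $z$ with probability $w(x,z)/\deg(x)$, where $w(x,z):=1/|W_\ell|$ if $x\to z$ along $\ell$, and $w(x,z):=0$ otherwise.

\subsection{Random games}
Let the payoffs $(g_i(v))_{i,v}$ be i.i.d.\ copies of a random variable $Z$. For independent copies $Z_1,\dots,Z_k$ of $Z$, set
\[
\alpha:=\Prob(Z_1=Z_2),\qquad p:=\Prob\Big(Z_1\ge\max_{j\ge2}Z_j\Big),\qquad \beta:=\Prob\Big(Z_1>\max_{j\ge2}Z_j\Big).
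\]
We always assume $\alpha\in(0,1)$, which gives $0<\beta<1/k<p<1$. For $k=2$ we have $p=(1+\alpha)/2$ and $\beta=(1-\alpha)/2$. The payoffs on different lines are independent, and for $x\in\ell$ we have $\Prob(x\in W_\ell)=p$ and $\Prob(W_\ell=\{x\})=\beta$. In particular, a given vertex is a PNE with probability $p^N$.

We consider processes $(X_t)_{t\ge0}$ on $\V$ with $X_0=\zero$. The \emph{quenched} law, given the payoffs $\omega$, is denoted by $P_\omega$. The \emph{annealed} law, averaged over $\omega$, is denoted by $\Prob$. Let $\tau$ be the first time at which $X_t$ is a PNE, and $\xi$ the first time at which it lies in a trap.

Throughout, $c$, $C$ and the constants implicit in $O(\cdot)$ are positive and depend only on $k$ and the law of $Z$. They may change from line to line. All estimates are for $N$ larger than such a constant.

\subsection{Main results}
Let $\eps=\eps_N\in(0,1]$.

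\begin{assumption}\label{assump}
Under $P_\omega$, the law of $X_{t+1}$ given $(X_0,\dots,X_t)=(x_0,\dots,x_t)$ is a distribution $Q_\omega(x_0,\dots,x_t;\cdot)$, measurable in $\omega$, with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item It depends on $\omega$ only through the payoffs on the lines through $x_0,\dots,x_t$.
\item If $x_t$ is a PNE, it is concentrated on $x_t$.
\item It gives mass at least $\eps$ to every $y$ with $x_t\to y$.
\end{enumerate}
\end{assumption}

\begin{example}
BRD, and the simple random walk stopped at PNEs, satisfy the assumption with $\eps=1/D$. The processes of \cite[Assumption 1.2]{CNZ} satisfy it with $k=2$ and $\eps=\kappa_1N^{-\kappa_2}$.
\end{example}

\begin{example}
Away from PNEs, make a BRD step with probability $\kappa$. Otherwise, let an adversary who remembers all the lines seen so far move to any profile. The assumption holds with $\eps=\kappa/D$.
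\end{example}

By (A3), the time $\rho:=\tau\wedge\xi$ is almost surely finite. By (A2), the events $\{\xi<\tau\}$, $\{\xi<\infty\}$ and $\{\tau<\xi\}^c$ therefore coincide almost surely.

\begin{theorem}\label{th:general}
Let $k\ge2$ and $\alpha\in(0,1)$. Every process satisfying Assumption~\ref{assump} obeys
\[
c\,\eps^{4}\,N^2p^{3N}\le\Prob(\xi<\tau)\le C\,\eps^{-1}N^2p^{3N}.
\]
In particular, $\sum_N\Prob(\xi<\tau)<\infty$ as soon as $\eps_N\ge N^4p^{3N}$. If $\eps_N=e^{-o(N)}$, then $N^{-1}\log\Prob(\xi<\tau)\to3\log p$.
\end{theorem}

For BRD we obtain exact asymptotics. Set $\lambda:=p^{N-1}$ and $\delta:=(\log N)^8/N$.

\begin{theorem}\label{th:BRD}
Let $k\ge2$ and $\alpha\in(0,1)$, and let $X$ be BRD.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The failure probability is
\[
\Prob(\xi<\tau)=(1+O(\delta))\,(k-1)^2\beta^4N^2p^{3N-8}.
\]
Given failure, the trap that is reached has four vertices with probability $1-O(N^9p^N)$.
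\item The annealed law of $\tau$ is within total variation distance $O(\delta)$ of the geometric law $\big(\lambda(1-\lambda)^{t-1}\big)_{t\ge1}$.
\item The quenched law of $\tau$ satisfies
\[
\sup_{n\ge0}\Expect\Big[\big(P_\omega(\tau>n)-(1-\lambda)^n\big)^2\Big]=O(\delta).
\]
Hence $P_\omega(\lambda\tau>u)\to e^{-u}$ in probability for every $u\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{th:general} contains \cite[Theorem 1.3]{CNZ}, and shows that the exponent $3\log p$ cannot be improved for any process covered there. We do not claim that the powers of $\eps$ are optimal.
\end{remark}

\begin{remark}
For $k=2$, $N=15$ and $\alpha=0.5,\,0.6,\,0.7$, the geometric law in (ii) has medians $39$, $16$, $7$. The simulations of BRD in \cite[Figure 1]{CNZ} give $39$, $15$, $6$.
\end{remark}

\subsection{Strategy of the proofs}
The factor $p^{3N}$ already appears in \cite[Section 3]{CNZ}, as the cost of a trap relative to a PNE within one cluster of absorbing sets. There the clusters are controlled through a coupling with percolation. We keep the comparison, but need neither clusters nor percolation.

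When the process first comes within distance one of a set, it has seen none of the lines meeting that set. Each newly approached vertex therefore gives it a chance of at least $\eps\beta p^{N-1}$ to stop. So it approaches $O(\eps^{-1}p^{-N})$ vertices on average, and each of them accounts for a trap with probability $O(N^2p^{4N})$. This proves the upper bound in Theorem~\ref{th:general}, and the lower bound is similar (Sections~\ref{se:explore} and~\ref{se:general}).

For Theorem~\ref{th:BRD} we must show that BRD is almost always in unexplored territory, although its lifetime $p^{-N}$ can far exceed $|\V|^{1/2}$. In Section~\ref{se:BRD} we do this with a quenched Lyapunov function modelled on the Ehrenfest urn. The function has the wrong drift at some vertices, but every small ball contains boundedly many of them. Local sparsity of exceptional vertices is an idea we take from \cite{MSW}, and it is also used in \cite{CNZ}. The line-by-line description of best responses follows \cite{JSST,JSST2}. Counting connected sets against an isoperimetric inequality, and using two walks in one environment to get quenched statements, are standard techniques.

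\section{Exploring the random game}\label{se:explore}

For a nonempty set $U\subseteq\V$, let $\mathcal P(U)$ be the $\sigma$-algebra generated by the payoffs on the lines that meet $U$. Note that $\{U\text{ is absorbing}\}\in\mathcal P(U)$. Let
\[
\sigma_U:=\inf\{t: d(X_t,U)\le1\},\qquad \sigma_y:=\sigma_{\{y\}}.
\]
We say that $U$ is \emph{touched} at time $\sigma_U$. For a sequence $\pi=(x_0,\dots,x_t)$ with $x_0=\zero$, we write $[\pi]$ for the event $\{X_s=x_s\text{ for all }s\le t\}$.

\begin{lemma}\label{le:touch}
Assume \textup{(A1)}. If $\pi=(x_0,\dots,x_t)$ satisfies $d(x_s,U)\ge2$ for all $s<t$, then $[\pi]$ is independent of $\mathcal P(U)$. Consequently $\sigma_U$ is independent of $\mathcal P(U)$.
\end{lemma}

\begin{proof}
The product $P_\omega([\pi])=\prod_{s<t}Q_\omega(x_0,\dots,x_s;x_{s+1})$ depends only on the lines through $x_0,\dots,x_{t-1}$, and none of these meets $U$. The event $\{\sigma_U=t\}$ is a disjoint union of such events $[\pi]$.
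\end{proof}

Let $K:=|\{y:\sigma_y<\infty\}|$ be the number of touched vertices, and let $\mu:=\Expect K$.

\begin{lemma}\label{le:range}
Under Assumption~\ref{assump}, with $A:=(\eps\beta p^{N-1})^{-1}$, we have $\mu\le A$ and
\[
\Prob\big(K>j(2A+D+1)\big)\le2^{-j}\qquad(j=0,1,2,\dots).
\]
\end{lemma}

\begin{proof}
Fix $y$ and a sequence $\pi$ whose last vertex $x$ is its first one within distance one of $y$. Let $E$ be the event that $y$ is a PNE and, if $x\ne y$, that $W_\ell=\{y\}$ on the line $\ell$ through $x$ and $y$. Then $E\in\mathcal P(\{y\})$ and $\Prob(E)\ge\beta p^{N-1}$. On $[\pi]\cap E$, the next position is $y$ with quenched probability at least $\eps$. By Lemma~\ref{le:touch},
\begin{equation}\label{eq:stop}
\Prob([\pi])\le A\,\Prob\big([\pi],\ \tau<\infty,\ X_\tau=y\big).
\end{equation}
Summing over $\pi$ and $y$ gives $\mu\le A$.

Now fix a sequence $\pi_0$. Sum \eqref{eq:stop} only over the vertices $y$ not touched by $\pi_0$ and the sequences $\pi$ extending $\pi_0$. This shows that, given $[\pi_0]$, the expected number of vertices touched later is at most $A$. So this number exceeds $2A$ with conditional probability at most $1/2$. Apply this at the first time when more than $j(2A+D+1)$ vertices have been touched. Since each position touches at most $D+1$ new vertices, the tail bound follows by induction on $j$.
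\end{proof}

We turn to traps. A \emph{rectangle} is a product set $U=U_1\times\dots\times U_N$ in which two factors have two elements and the others have one. Each vertex lies in $R_N:=\binom N2(k-1)^2$ rectangles.

If $U$ is a rectangle or a singleton, then $d(x,U)=|\{i:x_i\notin U_i\}|$. In particular, \emph{at most one line through a vertex $x\notin U$ meets $U$}.

Since $1/k<p<1$, we can fix $\theta\in(0,1)$ with
\begin{equation}\label{eq:T}
p^{-1}<k^\theta<p^{-2},\qquad\text{and we set}\quad T:=\lfloor k^{\theta N}\rfloor .
\end{equation}

\begin{lemma}\label{le:traps}
Every trap has at least four vertices, and a trap with four vertices is a rectangle. A given rectangle is a trap with probability $q_N:=2\beta^4p^{4N-8}$. A given vertex lies in a trap with five or more vertices with probability $O(N^{10}p^{5N})$.
\end{lemma}

\begin{proof}
Consecutive arrows have different directions, because the head of an arrow along $\ell$ lies in $W_\ell$. A directed cycle therefore uses at least two directions, and it uses each of its directions at least twice. So it has length at least four, and a cycle of length four goes around a rectangle.

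Four lines meet a rectangle $U$ in two points, and $4(N-2)$ lines meet it in one point. The rectangle is a trap exactly when both of the following hold:
\begin{itemize}
\item for one of the two cyclic orientations of $U$, on each of the four lines $W_\ell$ consists of the head of the corresponding side alone;
\item on each of the other $4(N-2)$ lines, the point of $U$ lies in $W_\ell$.
\end{itemize}
This gives the formula for $q_N$.

For the last claim we may take the vertex to be $\zero$, by symmetry. At most $D^{2s}$ connected sets of size $s$ contain $\zero$, since each is the range of a walk of length $2(s-1)$ around a spanning tree. Let $U$ be such a set. We distinguish three ranges of $s$.

Suppose $5\le s\le N/2$. Each $x\in U$ lies on at least $N-s$ lines that meet $U$ only in $x$, and if $U$ is a trap then $x\in W_\ell$ for all of them. These sizes contribute at most
\[
\sum_{5\le s\le N/2}\big(D^2p^{N-s}\big)^s\le\sum_{s=5}^{10}\big(D^2p^{N-s}\big)^s+2\big(D^2p^{N/2}\big)^{11}=O(N^{10}p^{5N}).
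\]

Suppose $N/2<s\le T$. By Lemma~\ref{le:iso} in the Appendix, at least $s(1-\theta)N/k$ lines meet both $U$ and its complement. Each of them independently carries an arrow leaving $U$ with probability at least $\beta$. These sizes contribute at most $\sum_{s>N/2}(D^2e^{-cN})^s\le e^{-cN^2}$.

Finally, suppose that $\zero$ lies in a trap with more than $T$ vertices. Then BRD almost surely visits all of them, so $K>T$ for BRD. By Lemma~\ref{le:range} with $\eps=1/D$ and by \eqref{eq:T}, this has probability at most $\exp(-e^{cN})$.
\end{proof}

\section{Proof of Theorem~\ref{th:general}}\label{se:general}

\subsection{Upper bound}
A trap that is visited is also touched. By Lemma~\ref{le:touch} and the bound $\Prob(\sigma_U<\infty)\le\sum_{y\in U}\Prob(\sigma_y<\infty)$,
\begin{align*}
\Prob(\xi<\infty)&\le\sum_U\Prob(\sigma_U<\infty)\,\Prob(U\text{ is a trap})\\
&\le\sum_y\Prob(\sigma_y<\infty)\,\Prob(y\text{ lies in a trap}).
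\end{align*}
By Lemmas~\ref{le:range} and~\ref{le:traps}, this is at most $A\big(R_Nq_N+O(N^{10}p^{5N})\big)\le C\eps^{-1}N^2p^{3N}$. Restricting the sum to $|U|\ge5$, we also get
\begin{equation}\label{eq:large}
\Prob(X\text{ visits a trap with five or more vertices})=O(\eps^{-1}N^{10}p^{4N}).
\end{equation}

\subsection{Lower bound}
The process may leave a trap and visit another one. To obtain disjoint events, let $X'$ be the process $X$ frozen at the first time it has visited all the vertices of some rectangular trap. This time can be recognised from the lines already seen, so $X'$ satisfies (A1). Define $\sigma'_U$ and $\mu'$ from $X'$ as before.

On $\{\tau<\xi\}$ we have $X'=X$, and the process touches a PNE. Lemma~\ref{le:touch} therefore gives
\begin{equation}\label{eq:muprime}
1-\Prob(\xi<\infty)\le\mu'p^N .
\end{equation}

Fix a rectangle $U$ and a sequence $\pi$ whose last vertex $x$ is its first one within distance one of $U$. Let $E\in\mathcal P(U)$ be the event that $U$ is a trap and that either $x\in U$ or an arrow leads from $x$ into $U$. Then $\Prob(E)\ge\beta q_N$. Indeed, suppose $x\notin U$, and let $\ell$ be the line through $x$ that meets $U$. If $|\ell\cap U|=2$, the arrow is present whenever $U$ is a trap. If $\ell\cap U=\{y\}$, it suffices to strengthen the condition $y\in W_\ell$ to $W_\ell=\{y\}$.

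If $E$ occurs and $X'$ follows $\pi$, then $x$ lies in no trap other than $U$, so $X'$ is not yet frozen. By (A3), with probability at least $\eps^4$ it then goes around $U$ and is frozen there. The events that $X'$ is frozen in $U$ are disjoint for different $U$, and each implies $\xi<\infty$. Applying Lemma~\ref{le:touch} to $X'$, we obtain
\begin{align*}
\Prob(\xi<\infty)&\ge\eps^4\beta q_N\sum_{U}\Prob(\sigma'_U<\infty)\\
&\ge\frac{\eps^4\beta q_N}4\sum_U\sum_{y\in U}\Prob(\sigma'_y<\infty)=\frac{\eps^4\beta q_NR_N\mu'}4,
\end{align*}
where $U$ ranges over rectangles. By \eqref{eq:muprime}, either $\Prob(\xi<\infty)\ge1/2$ or $\mu'\ge p^{-N}/2$. In both cases the lower bound follows. \qed

\section{Proof of Theorem~\ref{th:BRD}}\label{se:BRD}

From now on $X$ is BRD. We write $P^x_\omega$ and $E^x_\omega$ for the quenched law and expectation when it starts from $x$. Since we may take $\eps=1/D$, the previous sections give
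\begin{equation}\label{eq:apriori}
\mu=O(Np^{-N}),\qquad\Prob(\xi<\infty)=O(N^3p^{3N}).
\end{equation}
Set $L:=\lceil(\log N)^2\rceil$. Then $L^4/N=O(\delta)$, the quantity $e^{-cL}$ decays faster than any power of $N$, and $N^{CL}=e^{o(N)}$.

\subsection{Returns to a small ball}
For $\eta\in(0,1/2)$ let
\[
\varphi(u):=\frac u{(k-1)(1-u)}+\eta,
\]
and let $u_*\in(0,1-1/k)$ solve $\varphi(u_*)=1-\eta$. As $\eta\downarrow0$, dominated convergence gives
\[
\int_0^{u_*}\log\varphi(u)\,du\longrightarrow\int_0^{1-1/k}\log\frac u{(k-1)(1-u)}\,du=-\log k .
\]
Fix $\eta$ so that the integral on the left is smaller than $-\theta\log k$. Put
\[
j_*:=\lfloor u_*N\rfloor,\qquad\varphi_j:=\varphi(j/N),\qquad F(j):=\prod_{0\le i<j\wedge j_*}\varphi_i .
\]
Then $F(0)=1$ and
\begin{equation}\label{eq:F}
\eta\le\frac{F(j+1)}{F(j)}\le1,\qquad F(j)\le(1-\eta)^{j\wedge j_*},\qquad TF(j_*)\le e^{-cN},
\end{equation}
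where the last bound follows by comparing $N^{-1}\log F(j_*)$ with the integral.

Fix a vertex $y$. For $x\in\V$ with $j=d(x,y)$, let $w^{\pm}$ be the sum of $w(x,z)$ over the neighbours $z$ of $x$ with $d(z,y)=j\pm1$. Set $b:=\eta(1-p)/(2k)$. We call $x$ \emph{$y$-bad} if
\[
j<j_*\quad\text{and}\quad\varphi_jw^+-w^-<bN,
\]
and \emph{$y$-good} otherwise. A $y$-good vertex with $j<j_*$ has $\deg(x)\ge w^+\ge bN$.

\begin{lemma}\label{le:sparse}
There is a constant $M$ such that the event
\[
\G:=\{\text{for all }v,y\in\V,\text{ fewer than }M\text{ vertices of }\ball_L(v)\text{ are }y\text{-bad}\}
\]
satisfies $\Prob(\G^c)\le k^{-5N}$.
\end{lemma}

\begin{proof}
Let $j=d(x,y)<j_*$. By symmetry, $\Expect w^+=(1-p)(N-j)$ and $\Expect w^-=(1-p)j/(k-1)$. So $\varphi_jw^+-w^-$ has mean $\eta(1-p)(N-j)\ge2bN$. It is a sum of $N$ independent terms in $[-1,1]$, one for each line through $x$. By Hoeffding's inequality, $x$ is $y$-bad with probability at most $e^{-b^2N/2}$.

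Colour each vertex by the sum of its coordinates modulo $k$. Distinct vertices of one colour share no line, so they are $y$-bad independently. Among $M=kM'$ vertices, some $M'$ have the same colour. Hence
\[
\Prob(\G^c)\le k^{2N}(D+1)^{LM'}e^{-b^2NM'/2},
\]
which is at most $k^{-5N}$ if $M'$ is a large enough constant.
\end{proof}

On $\G$, every connected set of $y$-bad vertices has fewer than $M$ elements. Indeed, a connected set of size $M$ lies in a ball of radius $M\le L$.

\begin{lemma}\label{le:return}
On $\G$, whenever $d(x,y)\ge L$,
\[
P^x_\omega\big(d(X_t,y)\le3\text{ for some }t\le T\big)\le e^{-cL}.
\]
\end{lemma}

\begin{proof}
Here good and bad refer to $y$. Let $f(z):=F(d(z,y))$. Let $Y_0,Y_1,\dots$ be the positions of $X$ at the successive times when it is at a good vertex, and put $f(Y_n):=0$ if $Y_n$ does not exist. Since connected bad sets have fewer than $M$ elements, $d(x,Y_0)\le M$ and $d(Y_n,Y_{n+1})\le M$.

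Let $z$ be good, with $j=d(z,y)$. Suppose first that $1\le j<j_*$. Using $\varphi_{j-1}^{-1}=\varphi_j^{-1}+O(1/N)$ and $w^-\le\deg(z)\le N$, we get
\begin{align*}
\frac{E^z_\omega f(X_1)}{f(z)}-1&=\frac{w^-(\varphi_{j-1}^{-1}-1)-w^+(1-\varphi_j)}{\deg(z)}\\
&=-\frac{1-\varphi_j}{\varphi_j}\cdot\frac{\varphi_jw^+-w^-}{\deg(z)}+O(1/N)\le-\eta b+O(1/N).
\end{align*}
The vertex $X_1$ is bad with probability at most $M/(bN)$, and in that case $f(Y_1)\le\eta^{-M}f(z)$. Otherwise $Y_1=X_1$. Therefore $E^z_\omega f(Y_1)\le f(z)$ for large $N$. The same inequality is trivial if $j=0$. If $j\ge j_*$, then $f(Y_1)\le\eta^{-M}F(j_*)$. It follows that
\[
f(Y_n)+(T-n)\eta^{-M}F(j_*),\qquad0\le n\le T,
\]
is a nonnegative supermartingale. By \eqref{eq:F}, its initial value is at most $(1-\eta)^{L-M}+Ce^{-cN}$.

Suppose that $d(X_t,y)\le3$ for some $t\le T$. Since $L>M+3$, the walk has visited a good vertex by time $t$, and the last such vertex is within distance $M+3$ of $y$. So $f(Y_n)\ge\eta^{M+3}$ for some $n\le T$. The maximal inequality for nonnegative supermartingales completes the proof.
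\end{proof}

Call a vertex $z$ \emph{slow} if $\deg(z)<bN$. Since $b<(1-p)/2$, this has probability at most $e^{-cN}$, even if one prescribed line through $z$ is left out of the count. Call $y$ \emph{calm} if $\ball_L(y)$ contains no slow vertex.

Let $U$ be a singleton or a rectangle. A step is \emph{outward} if it increases the distance to $U$. A step from $z$ in direction $i$ is outward unless $z_i\notin U_i$ or $|U_i|=2$. Hence, if $z$ is not slow and $d(z,U)\le L$,
\begin{equation}\label{eq:outward}
P_\omega^z(\text{the first step is not outward})\le\frac{L+2}{bN}.
\end{equation}
Recall that $\rho=\tau\wedge\xi$, and let $V_y:=|\{t\le\rho\wedge T:d(X_t,y)\le3\}|$.

\begin{lemma}\label{le:visits}
On $\G$, for all $x$ and $y$, we have $E^x_\omega V_y\le N^{M+1}$. If $y$ is calm, then $E^x_\omega V_y\le8L$. Moreover, $\Prob(\rho>T)\le2k^{-5N}$.
\end{lemma}

\begin{proof}
Work on $\G$, and start from $x\in\ball_3(y)$. Take a shortest directed path from $x$ to a vertex that is $y$-good or lies in an absorbing set. All its other vertices are $y$-bad, so its length is less than $M$. The walk follows it with probability at least $D^{-M}$.

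A $y$-good vertex of $\ball_L(y)$ is not slow. By \eqref{eq:outward}, the step from it is outward and ends at a $y$-good vertex with probability $1-O(L/N)$. So from such a vertex the walk goes straight to distance $L$ from $y$ with probability at least $1/2$. By Lemma~\ref{le:return}, it then avoids $\ball_3(y)$ for $T$ steps with probability at least $1/2$.

Thus $P_\omega^x(V_y\le2L)\ge D^{-M}/4$. By the strong Markov property, for every starting point $x$ and integer $j\ge0$,
\begin{equation}\label{eq:Vtail}
P^x_\omega(V_y>2Lj)\le(1-D^{-M}/4)^j .
\end{equation}
Hence $E^x_\omega V_y\le8LD^M\le N^{M+1}$. If $y$ is calm, \eqref{eq:outward} applies at once, so $D^{-M}$ can be replaced by $1$. This gives the bound $8L$.

Finally, if $\rho>T$ then $T<K\max_yV_y$. By \eqref{eq:Vtail}, on $\G$ we have $P_\omega(\max_yV_y>N^{M+3})\le k^Ne^{-N^2}$. By Lemma~\ref{le:range} and \eqref{eq:T}, $\Prob(K>TN^{-M-3})\le\exp(-e^{cN})$. Adding $\Prob(\G^c)$ gives the last claim.
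\end{proof}

\subsection{Direct entries and regular times}
Let $U$ be a singleton or a rectangle. We say that a nearest-neighbour path $\pi=(x_0,\dots,x_t)$ with $t\ge1$ \emph{enters $U$ directly} if $x_t\in U$, $x_{t-1}\notin U$, and $d(x_s,U)\ge2$ for all $s\le t-2$.

\begin{lemma}\label{le:direct}
Suppose that $\pi$ enters $U$ directly and $\Prob([\pi])>0$. Let $\ell$ be the line of its last step. Then $\Prob(U\text{ is absorbing}\mid[\pi])$ is
\begin{itemize}
\item equal to $\lambda$ if $U$ is a singleton;
\item equal to $q_N/p$ if $U$ is a rectangle and $|\ell\cap U|=1$;
\item at most $q_N/\beta$ if $U$ is a rectangle and $|\ell\cap U|=2$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the lines meeting $U$, the function $P_\omega([\pi])$ depends only on $\ell$, and it vanishes unless $x_t\in W_\ell$. If $|\ell\cap U|=1$, this is exactly the condition on $\ell$ needed for $U$ to be absorbing, and the conditions on the other lines keep their unconditional probabilities. If $|\ell\cap U|=2$, we discard the condition on $\ell$.
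\end{proof}

Call a time $t\ge1$ \emph{regular} if $d(X_s,X_t)\ge\min\{t-s,4\}$ for all $s<t$. In that case $t\le\tau$, and $(X_0,\dots,X_t)$ enters $\{X_t\}$ directly. Set
\[
m:=\Expect[\tau\wedge T]=\sum_{t=1}^T\Prob(\tau\ge t),\qquad\mreg:=\sum_{t=1}^T\Prob(t\text{ is regular}).
\]
By \eqref{eq:T}, \eqref{eq:apriori} and Lemma~\ref{le:sparse},
\begin{equation}\label{eq:negl}
T\big(\Prob(\xi<\infty)+\Prob(\G^c)\big)\le1 .
\end{equation}

\begin{lemma}\label{le:regular}
We have $m=O(p^{-N})$ and $0\le m-\mreg=O(\delta p^{-N})$.
\end{lemma}

\begin{proof}
The difference $m-\mreg$ is the expected number of irregular times in $[1,\tau\wedge T]$. By \eqref{eq:negl}, we may restrict to $\G\cap\{\xi=\infty\}$ at an additive cost of $1$, and there $\tau=\rho$. Charge each irregular time $t$ to a time $s<t$ that violates the definition. The Markov property at time $s$ gives
\[
m-\mreg\le1+\Expect\Big[\mathbf 1_\G\sum_{s<\rho\wedge T}h(X_s)\Big],
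\]
where
\[
h(y):=E^y_\omega\big|\{1\le t\le\rho\wedge T:d(X_t,y)<\min\{t,4\}\}\big|.
\]

Let $y$ be calm. No time is counted in $h(y)$ if the first $L$ steps are outward and the walk then avoids $\ball_3(y)$ for $T$ steps. By \eqref{eq:outward} and Lemma~\ref{le:return}, this fails with probability $O(L^2/N)$. Applying Lemma~\ref{le:visits} at the first counted time gives $h(y)=O(L^3/N)$. So calm vertices contribute $O(\delta m)$.

For any $y$, Lemma~\ref{le:visits} gives $h(y)\le N^{M+1}$. It also shows that the quenched expected number of visits to $y$ up to time $\rho\wedge T$ is at most $N^{M+1}P_\omega(y\text{ is visited})$. By Lemma~\ref{le:touch}, the expected number of visited vertices that are not calm is at most
\[
\sum_{y,z:\,d(y,z)\le L}\Prob(\sigma_{\{y,z\}}<\infty)\,\Prob(z\text{ is slow})\le2\mu(D+1)^Le^{-cN}.
\]
By \eqref{eq:apriori}, such vertices contribute at most $e^{-cN}p^{-N}$, even after multiplication by $N^{2M+2}$.

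We have shown that $m-\mreg=O(\delta(m+p^{-N}))$. On the other hand, Lemma~\ref{le:direct} gives
\[
\lambda\,\mreg=\sum_{t=1}^T\Prob(t\text{ is regular},\ \tau=t)\le1.
\]
Both claims follow.
\end{proof}

\subsection{Late entries}
We say that $X$ \emph{enters $U$ late} if $U$ is absorbing, $X_\rho\in U$, and $\sigma_U+1<\rho\le T$. If $1\le\rho\le T$ and $X_\rho$ lies in an absorbing singleton or rectangle $U$, then either $X$ enters $U$ late or $(X_0,\dots,X_\rho)$ enters $U$ directly.

\begin{lemma}\label{le:late}
The probability that $X$ enters some PNE late is $O(\delta)$. The probability that it enters some rectangular trap late is $O(\delta N^2p^{3N})$.
\end{lemma}

\begin{proof}
Let $U$ range over singletons or over rectangles. Let $r$ be the number of such sets containing a given vertex, and $q$ the probability that one of them is absorbing. Thus $(r,q)=(1,p^N)$ or $(r,q)=(R_N,q_N)$. It suffices to prove the bound $O(\delta\,rq\,p^{-N})$. The event $\G^c$ is negligible at this scale.

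Call $U$ \emph{isolated} if no vertex $z\notin U$ with $d(z,U)\le L$ is slow. At most one line through such a vertex $z$ meets $U$, so
\[
\Prob(U\text{ is absorbing and }z\text{ is slow})\le qe^{-cN}.
\]
This event belongs to $\mathcal P(U\cup\{z\})$. Each vertex lies in $U\cup\{z\}$ for at most $N^{CL}$ pairs $(U,z)$. By Lemma~\ref{le:touch}, the probability of touching an absorbing $U$ that is not isolated is therefore at most $\mu N^{CL}qe^{-cN}$, which is negligible too.

Now work on $\G$, let $U$ be isolated, and start the walk at distance one from $U$. Watch it for $L+1$ steps, stopping earlier if its distance to $U$ becomes $0$ or $L$. If at most one of the watched steps is not outward, then either the very first step goes into $U$, or the walk reaches distance $L$ without hitting $U$. By \eqref{eq:outward}, two watched steps fail to be outward with probability $O(L^4/N^2)$. From distance $L$, the walk hits $U$ within $T$ steps with probability at most $e^{-cL}$, by Lemma~\ref{le:return} applied to any $y\in U$.

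So, given $\omega$ and given $\sigma_U\le T$, a late entry into $U$ has probability $O(\delta/N)$. By Lemma~\ref{le:touch}, isolated sets contribute at most
\[
O(\delta/N)\,q\sum_U\Prob(\sigma_U\le T).
\]
The walk visits at most $(\tau\wedge T)+1$ vertices up to time $T$, and each of them is within distance one of at most $(D+1)r$ sets $U$. The sum is thus at most $(m+1)(D+1)r=O(Nrp^{-N})$, by Lemma~\ref{le:regular}.
\end{proof}

We can now prove the theorem, starting with part (ii).

\begin{proof}[Proof of Theorem~\ref{th:BRD}]
(ii) For $1\le t\le T$, define $e_t$ by
\begin{equation}\label{eq:hazard}
\Prob(\tau=t)=\lambda\,\Prob(\tau\ge t)+e_t .
\end{equation}
Let $H_t$ be the event that $X_t\ne X_{t-1}$ and $(X_0,\dots,X_t)$ enters $\{X_t\}$ directly. Then $\{t\text{ is regular}\}\subseteq H_t\subseteq\{\tau\ge t\}$, and Lemma~\ref{le:direct} gives $\Prob(H_t,\tau=t)=\lambda\Prob(H_t)$. Hence
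\[
e_t=\Prob(\tau=t,H_t^c)-\lambda\,\Prob(\tau\ge t,H_t^c).
\]
By Lemmas~\ref{le:regular} and~\ref{le:late},
\[
\sum_{t=1}^T|e_t|\le\Prob(X\text{ enters a PNE late})+\lambda(m-\mreg)=O(\delta).
\]
Put $e_0:=\Prob(\tau=0)=p^N$. Solving the recursion \eqref{eq:hazard}, we find
\begin{equation}\label{eq:solve}
\Prob(\tau>t)-(1-\lambda)^t=-\sum_{s=0}^te_s(1-\lambda)^{t-s}\qquad(0\le t\le T).
\end{equation}
The right-hand side is $O(\delta)$ for each $t$, and the sum over $t$ of its absolute values is $O(\delta/\lambda)$. Substituting in \eqref{eq:hazard} gives
\[
\sum_{t=1}^T\big|\Prob(\tau=t)-\lambda(1-\lambda)^{t-1}\big|=O(\delta).
\]
Since $(1-\lambda)^T\le\exp(-e^{cN})$, this proves (ii). Summing \eqref{eq:solve} over $t<T$ and using Lemma~\ref{le:regular}, we also obtain
\begin{equation}\label{eq:m}
m=(1+O(\delta))\lambda^{-1},\qquad\mreg=(1+O(\delta))\lambda^{-1}.
\end{equation}

\medskip
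(i) Let $P_{\rm dir}$ be the probability that, for some $t\le T$, the path $(X_0,\dots,X_t)$ directly enters a rectangle that is a trap. BRD never leaves a trap, so this happens for at most one time and one rectangle.

The other ways to fail are as follows. The walk may reach a trap with five or more vertices, which has probability $O(N^{11}p^{4N})$ by \eqref{eq:large}. It may start in a trap, which has probability $O(N^2p^{4N})$ by Lemma~\ref{le:traps}. Otherwise it has $\rho>T$ or enters a rectangle late, and these events are covered by Lemmas~\ref{le:visits} and~\ref{le:late}. Therefore
\[
\Prob(\xi<\infty)=P_{\rm dir}+O(\delta N^2p^{3N}).
\]

A direct entry at time $t$ requires $\tau\ge t$. There are $R_N$ rectangles through $X_t$, and $O(N)$ of them meet the line of the last step twice. By Lemma~\ref{le:direct},
\[
P_{\rm dir}\le m\big(R_Nq_N/p+O(Nq_N)\big).
\]

Conversely, let $t$ be regular. Let $U\ni X_t$ be a rectangle whose two directions are not used by the last $\min\{t,3\}$ steps. There are at least $\binom{N-3}2(k-1)^2$ such rectangles. We have $d(X_s,U)=t-s$ when $t-s\le3$, and $d(X_s,U)\ge4-2=2$ when $t-s\ge4$. So the path enters $U$ directly, and its last line meets $U$ once. By Lemma~\ref{le:direct},
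\[
P_{\rm dir}\ge\mreg\binom{N-3}2(k-1)^2q_N/p .
\]
By \eqref{eq:m}, both bounds equal
\[
(1+O(\delta))\,p^{1-N}\cdot\frac{N^2(k-1)^2}2\cdot2\beta^4p^{4N-9}=(1+O(\delta))(k-1)^2\beta^4N^2p^{3N-8}.
\]
The statement on the size of the trap now follows from \eqref{eq:large}.

\medskip
(iii) By monotonicity and (ii), it suffices to consider $n\le T$. Let $\hat X$ be a second copy of BRD in the same game, independent of $X$ given $\omega$. We mark the objects defined from it with a hat. Put $B:=\{\tau>n\}$ and $S:=\{X_0,\dots,X_n\}$, so that $\Expect[P_\omega(\tau>n)^2]=\Prob(B,\hat\tau>n)$. For $1\le t\le T$, define $\hat e_t$ by
\begin{equation}\label{eq:hazard2}
\Prob(B,\hat\tau=t)=\lambda\,\Prob(B,\hat\tau\ge t)+\hat e_t .
\end{equation}

For a fixed sequence $\pi=(x_0,\dots,x_n)$, the quenched probability of $B\cap[\pi]$ depends only on the lines through $x_0,\dots,x_n$. None of these lines contains a vertex at distance two or more from $\pi$. So, with $J_t:=\hat H_t\cap\{d(\hat X_t,S)\ge2\}$, the proof of Lemma~\ref{le:direct} gives $\Prob(B,J_t,\hat\tau=t)=\lambda\Prob(B,J_t)$. As in (ii), it follows that
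\begin{align*}
\sum_{t=1}^T|\hat e_t|\le O(\delta)&+\lambda\,\Expect\big|\{1\le t\le\hat\tau\wedge T:d(\hat X_t,S)\le1\}\big|\\
&+\Prob\big(\hat\tau\le T,\ d(\hat X_{\hat\tau},S)\le1\big).
\end{align*}

We bound the last two terms. On $\G$, Lemmas~\ref{le:return} and~\ref{le:visits} show that the quenched mean of $\hat V_y$ is at most $N^{M+1}$ for every $y$, and at most $e^{-cL}N^{M+1}$ if $d(\zero,y)\ge L$. Since $\Expect|S|\le m+1$, and using \eqref{eq:negl}, the first term is at most
\[
\lambda\Big(1+N^{M+1}\big((D+1)^L+e^{-cL}(m+1)\big)\Big)=O(\delta).
\]
For the second term, note that $X$ touches $\mu p^N=O(N)$ PNEs on average, by Lemma~\ref{le:touch}. On $\G$, the walk $\hat X$ reaches a given vertex outside $\ball_L(\zero)$ by time $T$ with probability at most $e^{-cL}$. So this term is at most
\[
\Prob(\G^c)+(D+1)^Lp^N+O(Ne^{-cL})=O(\delta).
\]

Thus $\sum_t|\hat e_t|=O(\delta)$, uniformly in $n$. Solving \eqref{eq:hazard2} as in \eqref{eq:solve} gives
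\[
\Expect[P_\omega(\tau>n)^2]=\Prob(B)(1-\lambda)^n+O(\delta)=(1-\lambda)^{2n}+O(\delta).
\]
Together with $\Expect[P_\omega(\tau>n)]=(1-\lambda)^n+O(\delta)$, this proves (iii).
\end{proof}

\appendix
\section{An isoperimetric inequality}

The following bound is a standard consequence of Han's entropy inequality \cite{Han}. We include the proof for completeness.

\begin{lemma}\label{le:iso}
For every nonempty $U\subseteq\V$, at least $|U|(N-\log_k|U|)/k$ lines meet both $U$ and its complement.
\end{lemma}

\begin{proof}
Let $Y=(Y_1,\dots,Y_N)$ be uniform on $U$, and let $\ell_i(x)$ be the line through $x$ in direction $i$. Given its other coordinates, $Y$ is uniform on $U\cap\ell_i(Y)$. By the chain rule for the entropy $H$, and since conditioning does not increase entropy,
\[
\log|U|=H(Y)\ge\sum_{i=1}^NH\big(Y_i\mid(Y_j)_{j\ne i}\big)\ge\log k\sum_{i=1}^N\Prob\big(\ell_i(Y)\subseteq U\big).
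\]
So at least $|U|(N-\log_k|U|)$ pairs $(x,i)$ with $x\in U$ satisfy $\ell_i(x)\not\subseteq U$. Each line accounts for at most $k$ of these pairs.
\end{proof}

\end{document}
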